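\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{\bf Smoothing and Scaling Limits of the Combinatorial Ricci Flow from Arbitrary Circle Packing Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the scaling limits of the combinatorial Ricci flow of Ge and Xu for tangential circle packings on closed surfaces of genus at least two. No bound is imposed on the degrees, the angles or the ratios of radii. The initial radii are arbitrary, except that the areas of the disks must converge weakly to a finite measure without atoms. We prove that the flow smooths such data instantly, and that at every positive time the polyhedral metrics converge in the bi-Lipschitz sense. The limit is the unique solution of $\rho\,\partial_tg=-(K+1)g$ starting from the given measure, where $\rho$ is the local density of the packings. Thus the flow approximates Hamilton's Ricci flow exactly when this density is constant, which may fail. After a bounded correction of the area element, the limit is always Hamilton's flow, even when the initial measure is singular.
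\end{abstract}

\section{Introduction}
Let $X$ be a closed oriented surface of genus at least two, and let $T=\{V,E,F\}$ be a simplicial triangulation of $X$. A circle packing metric is a function $r:V\to(0,+\infty)$. We work with tangential packings (weight $\Phi\equiv0$) in hyperbolic background geometry. So the edge $ij$ has length $l_{ij}=r_i+r_j$ and each face $f$ is a hyperbolic triangle. We write $\theta_i^f$ for its angle at $i$, $|f|$ for its area and $\Area(r)=\sum_f|f|$. The combinatorial curvature $K_i=2\pi-\sum_{f\ni i}\theta_i^f$ satisfies
\begin{equation}\label{GB}
\sum_iK_i=2\pi\chi(X)+\Area(r).
\end{equation}

Chow and Luo \cite{CL} introduced a flow of the radii modelled on Hamilton's Ricci flow on surfaces \cite{H}. Ge and Xu \cite{GX1,GX2} pointed out that $K_i$ should be divided by an area element if it is to approximate the Gaussian curvature. They chose the area of the disk at $i$, and they also considered arbitrary area elements. On a fixed triangulation all these choices lead to the same final state.

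\begin{proposition}\label{known}
(\cite{T}, \cite{GX1}) There is a unique circle packing metric $r^*$ on $(X,T)$ with zero curvature. For any smooth positive functions $A_i(r)$, every solution of $\frac{d}{dt}\ln\tanh\frac{r_i}{2}=-K_i/A_i$ exists for all $t\geq0$ and converges to $r^*$.
\end{proposition}

This leaves open the question behind the definition. Does the flow approximate the smooth Ricci flow when the triangulation becomes fine, and for which area element? The convergence of packings with zero curvature to conformal maps was proved by Rodin and Sullivan \cite{RS}, and without degree bounds by He and Schramm \cite{HS}. Gurel-Gurevich, Jerison and Nachmias \cite{GJN} proved the convergence of the corresponding linear Dirichlet problem with no regularity of the mesh. Saucan \cite{Sa} proposed to study the combinatorial flow through smoothings of the polyhedral surface. We know of no earlier proof of a scaling limit for the circle packing flow itself, even for smooth initial data.

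Smooth initial data are in any case too special for this problem. The simplest metric on a triangulation has equal radii. Its disk areas are then distributed like the centers of the packing $r^*$, and for random planar maps such distributions are related to the singular measures of Liouville quantum gravity, see \cite{HY}. On the smooth side, the Ricci flow on a closed Riemann surface can be started uniquely from a measure without atoms, by Guedj and Zeriahi \cite{GZ} and Di Nezza and Lu \cite{DL}. Topping and Yin \cite{TY1,TY2} proved this for arbitrary Riemann surfaces.

We answer the question in this generality. Our main result, Theorem \ref{main}, says that if the initial disk areas converge to a measure without atoms, then the discrete conformal factors converge uniformly at positive times. The limit solves
$$\rho\,\partial_tg=-(K_g+1)g,$$
where $\rho$ is the density of the area element with respect to the hyperbolic area. Apart from the limit surface and the initial measure, $\rho$ is all that the limit retains of the triangulations.

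The paper is organized as follows. Section \ref{S2} contains the definitions and the main theorem. Section \ref{S3} collects estimates which do not depend on the shapes of the triangles. In Section \ref{S4}, we prove that every solution satisfies a weak form of the limit equation up to an error $O(h\ln\frac1h)$, where $h$ is the mesh. In Section \ref{S5}, we prove the smoothing estimate. In Section \ref{S6}, we prove the convergence. In Section \ref{S7}, we decide when the limit is Hamilton's flow.

\section{Definitions of the flow and of its scaling limit}\label{S2}
The metric $r^*$ defines a smooth hyperbolic metric $g_T$ on $X$, of area $|X|=-2\pi\chi(X)$. In it the disks of radii $r_i^*$ about the vertices $x_i$ form a packing. We call $h=\max_ir_i^*$ the mesh of $T$. A star always marks a quantity evaluated at $r^*$. We describe a metric $r$ by its conformal factor
$$u_i=\ln\tanh\frac{r_i}{2}-\ln\tanh\frac{r_i^*}{2}.$$

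\begin{definition}
Fix $\Gamma\geq1$. Given constants $\gamma_i\in[\Gamma^{-1},\Gamma]$, the combinatorial Ricci flow with weights $\gamma$ is
\begin{equation}\label{flow}
\frac{da_i}{dt}=-K_i,\qquad a_i=4\pi\gamma_i\sinh^2\frac{r_i}{2}.
\end{equation}
Its area measure is $\mu_t=\sum_ia_i(t)\delta_{x_i}$.
\end{definition}

For $\gamma\equiv1$ this is exactly the flow of Ge and Xu \cite{GX1}. Regarding $a_i$ as a function of $u_i$, we have
\begin{equation}\label{aprime}
a_i'=(1+\cosh r_i)a_i,\qquad a_i''=2\cosh r_i\,a_i'.
\end{equation}
Proposition \ref{known} applies to (\ref{flow}) with $A_i=a_i'$.

\begin{definition}
A sequence of triangulations $T_n$ of $X$ is \emph{fine} if its mesh $h_n$ tends to zero and the metrics $g_n=g_{T_n}$ converge smoothly to a hyperbolic metric $g$. Given weights on each $T_n$, it has \emph{density} $\rho$ if $\sum_ia_i^*\delta_{x_i}$ converges weakly to $\rho\,dA_g$.
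\end{definition}

We are free to move $T_n$ by a homeomorphism of $X$. So, by Mumford's compactness theorem, any sequence with $h_n\to0$ and with injectivity radius bounded below has a fine subsequence. The disks have disjoint interiors, and by (\ref{sector}) below they cover a definite fraction of every face. Hence a further subsequence has a density, and $\rho$ is a measurable function bounded between positive constants.

\begin{definition}\label{solution}
Let $\nu$ be a finite measure on $X$. A \emph{solution with initial measure $\nu$} of
\begin{equation}\label{limit}
\rho\,\partial_te^{2\varphi}=\Delta_g\varphi+1-e^{2\varphi}
\end{equation}
is a locally bounded function $\varphi$ on $X\times(0,\infty)$ such that $\partial_t\varphi,\Delta_g\varphi\in L^2_{loc}$, the equation holds almost everywhere, and $\rho e^{2\varphi(t)}dA_g\to\nu$ weakly as $t\to0$.
\end{definition}

For $g(t)=e^{2\varphi(t)}g$, equation (\ref{limit}) reads $\rho\,\partial_tg(t)=-(K_{g(t)}+1)g(t)$.

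\begin{theorem}\label{main}
Let $T_n$ be a fine sequence with density $\rho$. Let $u^n(t)$ be any solutions of (\ref{flow}) on $T_n$ whose initial area measures converge weakly to a finite measure $\nu$ without atoms. Then (\ref{limit}) has a unique solution $\varphi$ with initial measure $\nu$. It is continuous on $X\times(0,\infty)$, and for every $t_0>0$,
$$\lim_{n\to\infty}\ \sup_{t\geq t_0}\ \max_{i}\,|u_i^n(t)-\varphi(x_i,t)|=0.$$
Moreover, there are homeomorphisms from $(X,e^{2\varphi(t)}g)$ to the polyhedral surfaces $(X,T_n,r^n(t))$ whose bi-Lipschitz constants tend to $1$, uniformly for $t\geq t_0$.
\end{theorem}

The initial polyhedral surfaces are not assumed to converge, or to satisfy any curvature bound. The condition on atoms cannot be removed, see Remark \ref{atoms}.

\section{Estimates for arbitrary triangulations}\label{S3}
The incircle of a face $f$ touches each side at the point where the two disks are tangent. Denote its radius by $q_f$ and the longest side of $f$ by $l_f$. The three segments from the incenter to the points of tangency cut $f$ into three kites. The kites at $i$ form the \emph{cell} of $i$, which contains the disk at $i$. We write $\Omega_i$ for the cell in the metric $r^*$, and we identify a function on $V$ with the function on $X$ which is constant on each $\Omega_i$. For an edge $e=ij$, we put $d_ez=z_i-z_j$. We always assume $h\leq\frac12$.

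With a face $f=\{i,j,k\}$ we also associate the Euclidean triangle formed by three tangent circles of radii
$$y_i=2\tanh\frac{r_i}{2}=y_i^*e^{u_i},$$
and we mark its quantities by a hat. The classical formulas for the inradius are
$$\tanh^2q_f=\frac{\sinh r_i\sinh r_j\sinh r_k}{\sinh(r_i+r_j+r_k)},\qquad \hat q_f^{\,2}=\frac{y_iy_jy_k}{y_i+y_j+y_k},$$
together with $\tanh q_f=\sinh r_i\tan(\theta_i^f/2)$ and $\hat q_f=y_i\tan(\hat\theta_i^f/2)$. Differentiating them, we get
\begin{align}
\frac{\partial\theta_i^f}{\partial u_j}&=c_{ij}^f:=\frac{\tanh q_f}{\sinh l_{ij}},&
\frac{\partial\theta_i^f}{\partial u_i}&=-c_{ij}^f\cosh l_{ij}-c_{ik}^f\cosh l_{ik},\label{jac}\\
\frac{\partial\hat\theta_i^f}{\partial u_j}&=\hat c_{ij}^f:=\frac{\hat q_f}{y_i+y_j},&
\frac{\partial\hat\theta_i^f}{\partial u_i}&=-\hat c_{ij}^f-\hat c_{ik}^f.\label{jacE}
\end{align}
Along a segment $u+sz$ we have
\begin{equation}\label{dlog}
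\frac{d}{ds}\ln\hat c_{ij}^f=\Big(\frac{z_i+z_j}{2}-\frac{y_iz_i+y_jz_j}{y_i+y_j}\Big)+\frac{y_i(z_k-z_i)+y_j(z_k-z_j)}{2(y_i+y_j+y_k)}.
\end{equation}
The absolute value of this derivative is at most $\osc_fz=\max_fz-\min_fz$.

In the next two lemmas all radii are at most some number $R$. The constants depend only on $R$, and $A\asymp B$ means $C^{-1}B\leq A\leq CB$.

\begin{lemma}\label{triangle}
We have $q_f\asymp\hat q_f$, $c_e^f\asymp\hat c_e^f\asymp q_f/l_e$, $|f|\asymp q_fl_f$ and $|\hat\theta_i^f-\theta_i^f|\leq C|f|$. If $r_i$ is the largest radius in $f$, then
\begin{equation}\label{sector}
|f|\leq C\theta_i^fr_i^2.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from the formulas above. The third holds because $f$ consists of six right triangles, with legs $q_f$ and one of the radii. For (\ref{sector}), note that $f$ lies in a sector at $i$ of angle $\theta_i^f$ and radius $2r_i$.

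The Euclidean triangle with the same sides as $f$ has larger angles than $f$, and the three differences add up to $|f|$. Now change its radii from $r$ to $y$. The function $\ln(r/y)$ is smooth and even in $r$, so its values at the two ends of $e$ differ by at most $Cl_e^2$. By (\ref{jacE}), the angles change by at most $C\sum_e(q_f/l_e)l_e^2\leq C|f|$.
\end{proof}

Given two metrics $u^0,u^1$, put $z=u^1-u^0$ and let $\bar c_e^f$ be the mean of $c_e^f$ over the segment between them. Integrating (\ref{jac}) gives
\begin{equation}\label{diff}
K_i(u^1)-K_i(u^0)=\sum_{f\ni i}\sum_{j\in f\setminus\{i\}}\bar c_{ij}^f(z_i-z_j)+b_iz_i,\qquad b_i\asymp\int_0^1\sum_{f\ni i}|f|(u^0+sz)\,ds.
\end{equation}

\begin{lemma}\label{variation}
Let $\beta:\mathbb R\to\mathbb R$ be nondecreasing and $1$-Lipschitz, and put $D_f=\sum_{e\subset f}\bar c_e^f\,d_ez\,d_e\beta(z)$. Evaluate $q_f$, $l_f$ and $|f|$ in either one of the metrics $u^0,u^1$. Then
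\begin{align}
q_f\min\{\osc_fz,1\}\osc_f\beta(z)&\leq Cl_fD_f,\label{v1}\\
q_f\osc_f\beta(z)&\leq C(|f|D_f)^{1/2}\quad\text{if }\osc_fz\leq1.\label{v2}
\end{align}
If $u^0=0$, $u^1=u$ and $\beta(0)=0$, then $\sum_fD_f\leq D:=\sum_iK_i(u)\beta(u_i)$. In this case, with $r$ the radii of the chosen metric,
\begin{equation}\label{v3}
\sum_fq_f\osc_f\beta(u)\leq CD\max_ir_i+C\big(D\Area(r)\big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\omega=\osc_fz$. By (\ref{dlog}) and Lemma \ref{triangle},
$$\bar c_e^f\geq C^{-1}\frac{q_f}{l_f}\int_0^1e^{-s\omega}ds\geq C^{-1}\frac{q_f}{l_f}\min\{1,\omega^{-1}\}.$$
All terms of $D_f$ are nonnegative. Keeping only the edge which joins the extreme values of $z$, we get (\ref{v1}). Since $\osc_f\beta(z)\leq\omega$, this implies (\ref{v2}). Multiplying (\ref{diff}) by $\beta(u_i)$ and summing gives $\sum D_f\leq D$. Then (\ref{v3}) follows from the Cauchy--Schwarz inequality.
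\end{proof}

We turn to the flow. From now on, constants may also depend on $\Gamma$, on the genus, on an upper bound for $\mu_0(X)$ and on a fixed final time $t_1$. They never depend on the triangulation. Part (2) below is a discrete form of the inequality of Aronson and B\'enilan \cite{AB}. It comes from the evolution equation of the curvature in \cite{GX1}.

\begin{lemma}\label{apriori}
For $0<t\leq t_1$, every solution of (\ref{flow}) has the following properties.
\begin{enumerate}
\item[(1)] $\sum_ia_i\leq C$. In particular, all radii are bounded by a constant $R\geq1$.
\item[(2)] $\dot u_i\leq\frac1{2t}$ and $K_i\geq-Ca_i/t$.
\item[(3)] $e^{2u_i}\geq t/C$.
\item[(4)] $\int_0^t\Area(r(s))\,ds\leq Ct+C\max_ia_i(t)$.
\item[(5)] $\int_Xe^u\,dA\leq C$ and $\int_X|u|\,dA\leq C(1+|\ln t|)$, where $dA$ is the area of $g_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (\ref{GB}), $\frac d{dt}\sum a_i\leq|X|$.

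(2) Put $w=\dot u$ and $L=\partial K/\partial u$. Differentiating $a_i'w_i=-K_i$ gives $a_i'\dot w_i=-(Lw)_i-a_i''w_i^2$. At a positive maximum of $w$ we have $(Lw)_i\geq0$ by (\ref{jac}), and so $\dot w_i\leq-2w_i^2$ by (\ref{aprime}). Hence $\max w\leq1/(2t)$, and $K_i\geq-a_i'/(2t)$.

(3) Suppose that $u$ attains its minimum $\lambda\leq-1$ at $i$. By (\ref{jac}) and (\ref{diff}),
$$K_i(u)\leq K_i(\lambda,\dots,\lambda)\leq K_i(-1,\dots,-1)\leq-a_i^*/C,$$
because the faces at $i$ cover the disk at $i$. Also $a_i'\leq Ce^{2\lambda}a_i^*$. So $\min e^{2u}$ grows at rate at least $1/C$ whenever it is at most $e^{-2}$.

(4) By (\ref{sector}),
\begin{equation}\label{areabound}
\Area(r)\leq C\sum_i(2\pi-K_i)a_i=C\sum_i(2\pi+\dot a_i)a_i.
\end{equation}
Integrate this and use (1).

(5) Let $S_i$ be the $g_T$-area of the star of $i$. If the angle of $f$ at $i$ in $g_T$ is $\theta\leq2\pi/3$, then $q_f^*\leq C\theta r_i^*$. At most two faces at $i$ have a larger angle, and for them $q_f^*\leq CS_i^{1/2}$. Thus the area of $\Omega_i$ is at most $Cr_i^*\sum_{f\ni i}q_f^*\leq Cr_i^*S_i^{1/2}$. Since $r_i^*e^{u_i}\leq Ca_i^{1/2}$, we get $\int e^u\leq C\sum(a_iS_i)^{1/2}\leq C$. The second bound follows from this and (3).
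\end{proof}

\section{A weak form of the combinatorial Ricci flow}\label{S4}
On an irregular triangulation, the curvature need not approximate a differential operator pointwise. For rough data it is also far from its linearization. We show that, against a test function, both errors are controlled by the dissipation of an entropy. A large value of $u_i$ can occur only on a small disk, since $y_i^*e^{u_i}<2$. This allows us to use an entropy of size $\ln\frac1h$, however small the disks may be. Put
$$\beta_h(s)=\int_0^s\frac{d\sigma}{1+he^\sigma}\leq\ln\Big(1+\frac1h\Big),\qquad D(u)=\sum_iK_i(u)\beta_h(u_i)\geq0.$$
For a function $\psi$ on $X$, put $\psi_i=\psi(x_i)$ and $\eta(\psi)=\sum_f|f|\psi(x_f)$. Here $x_f$ is the incenter of $f$ in $g_T$, and $|f|$ is its area in the metric $r$. In this section $\Delta$ and $dA$ refer to $g_T$.

\begin{theorem}\label{consistency}
For every metric $r$ with radii at most $R$ and every $\psi\in C^2(X)$,
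$$\Big|\sum_iK_i\psi_i+\int_X\big(\beta_h(u)\Delta\psi+\psi\big)dA-\eta(\psi)\Big|\leq Ch\|\psi\|_{C^2}\big(1+\Area(r)+D(u)\big).$$
\end{theorem}
\begin{proof}
Assume $\|\psi\|_{C^2}=1$ and write $\beta=\beta_h$. Let $D_f$ be as in Lemma \ref{variation}, with $u^0=0$ and $u^1=u$. On each face put $k_e=\hat c_e^f(0)$ and $\bar k_e=\int_0^1\hat c_e^f(su)\,ds\asymp\bar c_e^f$.

\emph{Step 1.} We have $K_i=\sum_f(\theta_i^f(0)-\theta_i^f(u))$. In each face the three numbers $\hat\theta_i^f-\theta_i^f$ are $O(|f|)$ and have sum $|f|$. So (\ref{jacE}) gives
\begin{equation}\label{step1}
\sum_iK_i\psi_i=\sum_f\sum_{e\subset f}\bar k_e\,d_eu\,d_e\psi+\eta(\psi)-\int_X\psi\,dA+O\big(h(1+\Area(r))\big).
\end{equation}

\emph{Step 2.} Fix a face $f$. Put $q=\hat q_f(0)$ and $\ell_{ij}=y_i^*+y_j^*$. Then $\ell_ek_e=q$ and $|d_e\psi|\leq C\ell_e$ for all three edges. We claim that
\begin{equation}\label{step2}
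\sum_{e\subset f}\ell_e\big|\bar k_e\,d_eu-k_e\,d_e\beta(u)\big|\leq Ch(D_f+|f|).
\end{equation}

We need two inequalities. Since $y_i^*\leq\min\{h,2e^{-u_i}\}$, we have $\ell_e\leq8h\beta'(m)$, where $m$ is the smaller value of $u$ on $e$. Also $\beta'(m+s)\geq e^{-s}\beta'(m)$ for $s\geq0$. Therefore
\begin{equation}\label{edge}
\ell_e\min\{|d_eu|,1\}\leq Ch|d_e\beta(u)|.
\end{equation}
Next put $G_e(s)=\ell_e\hat c_e^f(su)$ and $Q=\sum_e\ell_e\bar k_e|d_eu|$. Write $e=ij$ with $y_j^*\geq y_i^*$, and let $k$ be the third vertex. Then $\ell_{ij}\leq2\ell_{jk}$, and $\hat c_{ij}^f(y_i+y_j)/(y_i+y_j+y_k)\leq\hat c_{jk}^f$ for all $s$. Using $|u_k-u_i|\leq|u_k-u_j|+|u_j-u_i|$ in (\ref{dlog}), we get
$$|G_{ij}'|\leq G_{ij}|u_i-u_j|+G_{jk}|u_j-u_k|.$$
Hence $|G_e(s)-q|\leq Q$ on $[0,1]$, and so
\begin{equation}\label{transport}
|\ell_e\bar k_e-q|\leq Q.
\end{equation}

Now let $\omega=\osc_fu$ and let $e_0$ be an edge with $|d_{e_0}u|=\omega$. Suppose first that $\omega\geq1$. Then $\ell_{e_0}\bar k_{e_0}\leq Q$, so (\ref{transport}) gives $q\leq2Q$ and $\ell_e\bar k_e\leq3Q$ for every $e$. At most one edge has $|d_eu|\leq\frac16$, and it contributes at most $Q/2$ to $Q$. Applying (\ref{edge}) to the other edges, we get $Q\leq ChD_f$. Moreover $q\osc_f\beta(u)\leq ChD_f$ by (\ref{v1}). This proves (\ref{step2}) in this case.

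Suppose that $\omega\leq1$. Then $\bar k_e=k_e(1+O(\omega))$ and $\bar k_e\asymp k_e$. By (\ref{edge}),
$$\sum_e\ell_e|\bar k_e-k_e||d_eu|\leq Cq\omega^2=Ck_{e_0}\ell_{e_0}\omega^2\leq ChD_f.$$
Put $m=\min_fu$. Since $1-\beta'(s)=he^s\beta'(s)$, we also have
$$q\sum_e|d_e(u-\beta(u))|\leq Chq\omega e^m\beta'(m)\leq Ch\big(k_{e_0}\omega^2\beta'(m)+q\ell_{e_0}e^{2m}\big)\leq Ch(D_f+|f|).$$
This completes the proof of (\ref{step2}).

\emph{Step 3.} The remaining term is linear, and we treat it as in the finite volume method \cite{EGH}. The cells $\Omega_i,\Omega_j$ meet inside $f$ along a geodesic segment of length $q_f^*$ orthogonal to $ij$. On this segment, the derivative of $\psi$ along the normal pointing out of $\Omega_i$ is $(\psi_j-\psi_i)/l_{ij}^*+O(h)$. Also $k_e=(q_f^*/l_e^*)(1+O(h^2))$. The divergence theorem on each cell gives
$$\Big|\sum_f\sum_{e\subset f}k_e\,d_e\beta(u)\,d_e\psi+\int_X\beta(u)\Delta\psi\,dA\Big|\leq Ch\sum_fq_f^*\osc_f\beta(u).$$
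By (\ref{v3}) the right side is at most $Ch(1+D(u))$. Together with (\ref{step1}) and (\ref{step2}), this proves the theorem.
\end{proof}

\begin{corollary}\label{weak}
For every solution of (\ref{flow}) and $0\leq t\leq t_1$,
$$\mu_t(\psi)-\mu_0(\psi)=\int_0^t\Big(\int_X\big(\beta_h(u)\Delta\psi+\psi\big)dA-\eta_s(\psi)\Big)ds+O\Big(h\ln\frac1h\Big)\|\psi\|_{C^2}.$$
\end{corollary}
\begin{proof}
Put $B_i=\int_0^{u_i}\beta_h(s)a_i'(s)\,ds\geq0$. Then $\frac d{dt}\sum B_i=-D(u)$. If $u_i\geq0$, then $B_i\leq a_i\ln(1+\frac1h)$. If $u_i\leq0$, then $B_i\leq\int_{-\infty}^0|s|a_i'(s)\,ds\leq Ca_i^*$. Hence $\int_0^{t_1}D(u)\,dt\leq C\ln\frac1h$. Now integrate Theorem \ref{consistency} in time and use Lemma \ref{apriori}(4).
\end{proof}

\section{Smoothing when the initial measure has no atoms}\label{S5}
In this section and the next, we assume the hypotheses of Theorem \ref{main} and mostly omit the index $n$. Constants may depend on the sequence but not on $n$, and $o(1)$ refers to $n\to\infty$. We show that curvature cannot concentrate at positive times. This gives an isoperimetric inequality for the evolving polyhedral metric, and we then run De Giorgi's iteration \cite{DG} in that metric.

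Fix $0<t_0<t_1$, and let the constants depend on $t_0$ as well. By Lemma \ref{apriori}, (\ref{areabound}) and (\ref{GB}), on $[t_0,t_1]$ we have
\begin{equation}\label{positive}
u_i\geq-C,\qquad K_i\geq-Ca_i\geq-C,\qquad\Area(r)\leq C,\qquad\sum_i|K_i|\leq C.
\end{equation}

\begin{lemma}\label{noconc}
For every $\epsilon>0$ there is $\delta>0$ such that, for all large $n$, all $t\in[t_0,t_1]$ and all $x\in X$,
$$\sum_{x_i\in B(x,\delta)}(a_i+|K_i|)\leq\epsilon.$$
In particular, $\max_ir_i(t)\to0$ uniformly on $[t_0,t_1]$.
\end{lemma}
\begin{proof}
Fix $x$ and a conformal coordinate $\zeta$ for $g$ centered at $x$. Let $\xi$ be a cutoff function supported in $|\zeta|<\frac12$ and equal to $1$ near $x$. For $0<\sigma<\frac12$, put
$$\psi=\xi\,\frac{\ln(|\zeta|^2+\sigma)}{\ln\sigma}.$$
Then $0\leq\psi\leq1$, $\psi(x)=1$, and $\psi\to0$ away from $x$ as $\sigma\to0$. Since $\ln(|\zeta|^2+\sigma)$ is subharmonic, $\Delta_g\psi\leq C/|\ln\sigma|$. For fixed $\sigma$ and large $n$, such a bound also holds for $\Delta=\Delta_{g_n}$. As $\nu(\{x\})=0$, the number
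$$\epsilon_\sigma=\nu(\psi)+\int_X\psi\,dA_g+\frac1{|\ln\sigma|}$$
tends to zero with $\sigma$.

Put $N(s)=-\int\beta_h(u(s))\Delta\psi\,dA$. For any $H\geq0$ we have $-\int H\Delta\psi\geq-C\epsilon_\sigma\int H$. We apply this to
$$H=\beta_h(u(t))+C\qquad\text{and}\qquad H=\beta_h(u(s))-\beta_h(u(t))+\tfrac12\ln\tfrac ts,\quad0<s<t.$$
These functions are nonnegative by Lemma \ref{apriori}(3) and (2). Using Lemma \ref{apriori}(5), we obtain
$$N(t)\geq-C\epsilon_\sigma,\qquad\int_0^tN(s)\,ds\geq tN(t)-C\epsilon_\sigma.$$
Since $\eta_s(\psi)\geq0$, Corollary \ref{weak} gives $\mu_t(\psi)+tN(t)\leq C\epsilon_\sigma+o(1)$. So both $\mu_t(\psi)$ and $N(t)$ are at most $C\epsilon_\sigma+o(1)$.

By (\ref{sector}) and (\ref{positive}), $\eta_t(\psi)\leq C\mu_t(\psi)+o(1)$ and $D(u(t))\leq C\ln\frac1h$. Theorem \ref{consistency} now gives $\sum K_i\psi_i\leq C\epsilon_\sigma+o(1)$. Since $|K_i|\leq K_i+Ca_i$, we conclude that
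$$\sum_i(a_i+|K_i|)\psi_i\leq C\epsilon_\sigma+o(1)$$
uniformly in $t$. Choose $\sigma$ so that the right side is below $\epsilon/2$ for large $n$. Finitely many of the sets $\{\psi>\frac12\}$ cover $X$, and we take $\delta$ so that every ball of radius $\delta$ lies in one of them.
\end{proof}

Call $S\subset V$ \emph{small} if the cells $\Omega_i$, $i\in S$, have total $g_n$-area at most $|X|/2$. Let $P(S)$ be the sum of $q_f$, in the metric $r(t)$, over the faces with vertices both in $S$ and outside $S$.

\begin{lemma}\label{iso}
For large $n$, $t\in[t_0,t_1]$ and every small $S$, we have $\sum_{i\in S}a_i\leq CP(S)^2$.
\end{lemma}
\begin{proof}
We use the inequality of Alexandrov and Huber \cite[\S2.2]{BZ}. For a topological disk with a piecewise hyperbolic cone metric, it states that $L^2\geq2(2\pi-\omega^+)A$. Here $L$ is the boundary length, $A$ is the area and $\omega^+$ is the sum of the positive curvatures at interior vertices.

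By Lemma \ref{apriori}(1), we may assume that $P(S)$ is less than a small fixed constant. The union of the cells of $S$ is bounded by disjoint simple closed curves, of total length $2P(S)$ in the metric $r(t)$. Since $u\geq-C$ and $\hat q_f$ increases with each radius, the corresponding curves in $g_n$ have total length at most $CP(S)$. Take $\delta$ from Lemma \ref{noconc} with $\epsilon=\pi$, and smaller than the injectivity radius. Each curve then bounds a disk contained in a ball of radius $\delta$, and these disks have total $g_n$-area less than $|X|/2$.

The maximal ones among these disks are disjoint. Their complement is connected, meets none of the curves, and has area greater than $|X|/2$. As $S$ is small, all cells of $S$ lie in the maximal disks. Each of these has $\omega^+\leq\pi$, so their total area in the metric $r(t)$ is at most $(2P(S))^2/(2\pi)$. Finally $K_i\leq\pi$, so the cell of $i$ has area at least $\pi(\cosh r_i-1)\geq a_i/C$.
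\end{proof}

\begin{lemma}\label{DeGiorgi}
For $\tau,\alpha\in(0,1]$ and $M>0$ there is $\epsilon_0>0$ such that the following holds for large $n$. Let $I=[s,s+\tau]\subset[t_0,t_1]$, $U\subset V$ and $\lambda\geq0$. Let $u^0$ be a fixed metric with radii at most $R$ and with zero curvature on $U$. Let either $z=u-u^0$, or $z=u^0-u$ with $z\leq M$ on $U\times I$. For $\kappa\geq\lambda$, put
$$S_\kappa=\{i\in U:z_i>\kappa\},\qquad m_\kappa=\sum_{i\in S_\kappa}a_i.$$
Suppose that, throughout $I$, the set $S_\lambda$ is small and $z\leq\lambda$ at the neighbors of $U$ outside $U$. If $m_\lambda(s)\leq\epsilon_0$, then $z(s+\tau)\leq\lambda+\alpha$ on $U$.
\end{lemma}
\begin{proof}
Write $z=\pm(u-u^0)$ and define the excess
$$E_\kappa(t)=\sum_{i\in S_\kappa}|a_i(u_i)-a_i(u_i^0\pm\kappa)|.$$
It is nonincreasing in $\kappa$. By (\ref{aprime}), for $0<d\leq1$,
\begin{equation}\label{excess}
E_\kappa\leq Cm_\kappa,\qquad m_{\kappa+d}\leq CE_\kappa/d,
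\end{equation}
with $C$ independent of $\kappa$. By (\ref{flow}) and (\ref{diff}), for almost every $t$,
\begin{equation}\label{drain}
-\dot E_\kappa\geq\sum_f\ \sum_{i\in f\cap S_\kappa,\ j\in f\setminus S_\kappa}\bar c_{ij}^f(z_i-z_j)\geq0.
\end{equation}

Fix $\kappa\geq\lambda$, $d\in(0,1]$ and $J=[s',s'+\tau']\subset I$, and put $E=E_\kappa(s')$. We apply Lemma \ref{variation} to the faces meeting $U$, with $\beta(z)=\min\{(z-\kappa-2d)_+,d\}$. Let $\mathcal D$ be the sum of $D_f$ over these faces. Integrating (\ref{drain}) over $J$ and over the levels in $[\kappa+2d,\kappa+3d]$, we get $\int_J\mathcal D\,dt\leq dE$. Choose a time in $J$ at which $\mathcal D\leq dE/\tau'$. At this time, Lemma \ref{iso} gives
$$d\,m_{\kappa+3d}^{1/2}\leq C\int_{\kappa+2d}^{\kappa+3d}P(S_\sigma)\,d\sigma=C\sum_{f\cap U\neq\emptyset}q_f\osc_f\beta(z).$$
By (\ref{v1}), the faces with $\osc_fz\geq d$ contribute at most $C\mathcal D/d$. Any other face with a nonzero contribution has all its vertices in $S_{\kappa+d}$. By (\ref{sector}), (\ref{positive}) and (\ref{excess}), such faces have total area at most $CE/d$. By (\ref{v2}), they contribute at most $C(E\mathcal D/d)^{1/2}$. Hence $d\,m_{\kappa+3d}^{1/2}\leq CE/\tau'$. Since the excess is nonincreasing in time,
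$$E_{\kappa+3d}(s'+\tau')\leq\frac{C}{(d\tau')^2}E_\kappa(s')^2.$$

Start from $(\kappa,s')=(\lambda,s)$, and use $d=2^{-p}\alpha/3$ and $\tau'=2^{-p}\tau$ at step $p=1,2,\dots$. The successive excesses satisfy $e_p\leq C(\alpha\tau)^{-2}16^pe_{p-1}^2$ and $e_0\leq C\epsilon_0$. If $\epsilon_0$ is small, induction gives $e_p\leq16^{-p}e_0$. Therefore $E_{\lambda+\alpha}(s+\tau)=0$.
\end{proof}

\begin{theorem}\label{smoothing}
For every $t_0>0$ there are $C,c>0$ such that $|u_i^n(t)|\leq Ce^{-ct}$ for all large $n$, all vertices $i$ and all $t\geq t_0$.
\end{theorem}
\begin{proof}
We may assume $t_0\leq1$, and we apply the preceding lemmas on $[t_0/2,t_0]$. By Lemma \ref{apriori}(5), the set $\{u>\Lambda\}$ is small once $\Lambda$ is large. Take $\beta(u)=\min\{(u-\Lambda)_+,\Lambda\}$. Then $\sum K_i\beta(u_i)\leq C\Lambda$ by (\ref{positive}). At time $t_0/2$, Lemma \ref{iso} and (\ref{v3}) give
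$$\Big(\sum_{u_i>2\Lambda}a_i\Big)^{1/2}\leq\frac C\Lambda\sum_fq_f\osc_f\beta(u)\leq C\max_ir_i+C\Lambda^{-1/2}.$$
By Lemma \ref{noconc}, this is as small as we wish for a large fixed $\Lambda$ and all large $n$. Lemma \ref{DeGiorgi} with $U=V$, $u^0=0$ and $\lambda=2\Lambda$ gives $u(t_0)\leq2\Lambda+1$. With Lemma \ref{apriori}(3), we get $|u(t_0)|\leq C$.

By (\ref{diff}), at a vertex where $|u|$ is maximal we have $a_i'\frac d{dt}|u_i|\leq-b_i|u_i|$. So $|u|\leq C$ for all $t\geq t_0$. It follows that $b_i\geq a_i^*/C$ and $a_i'\leq Ca_i^*$, which gives the exponential decay.
\end{proof}

\section{Convergence of the combinatorial Ricci flow}\label{S6}
Two more lemmas are needed. The first is an inequality of Harnack type, which will turn convergence in $L^1$ into uniform convergence. The second is the uniqueness of the limit. By Theorem \ref{smoothing}, (\ref{positive}) and Lemma \ref{variation} with $\beta(u)=u$, on every compact interval of positive times we have
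\begin{equation}\label{energy}
\sum_f\frac{q_f^*}{l_f^*}(\osc_fu)^2\leq C\sum_iK_iu_i\leq C,\qquad\sum_fq_f^*\osc_fu\leq C.
\end{equation}

\begin{lemma}\label{Harnack}
Let $0<t_0<t_1$, $0<\epsilon\leq\frac12$ and $\tau=\epsilon\min\{t_0,1\}$. There is $\delta>0$ such that, for all large $n$, all $t\in[t_0,t_1]$ and all $x\in X$,
$$\sup_{B(x,\delta)}u(t+\tau)\leq\inf_{B(x,\delta)}u(t)+10\epsilon.$$
\end{lemma}
\begin{proof}
We begin with the argument of Courant and Lebesgue. Let $\delta_0$ be small and $p$ large. Consider the annuli $\sigma\leq d(x,\cdot)\leq2\sigma$ for $\sigma=8^{-1}\delta_0,\dots,8^{-p}\delta_0$. For large $n$, no face meets two of them. By (\ref{energy}) and the Cauchy--Schwarz inequality, for one of these annuli the sum of $q_f^*\osc_fu(t)$ over the faces meeting it is at most $C\sigma p^{-1/2}$. By the coarea formula, this annulus contains a circle about $x$, in general position with respect to the cells, along which $u(t)$ has total variation at most $Cp^{-1/2}$. We fix $p$ so that this is at most $\epsilon$. Let $\lambda$ be a value of $u(t)$ on the circle.

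Let $U$ be the set of vertices whose cells lie inside the circle. If $j\notin U$ is a neighbor of $U$, then its cell meets the circle. So Lemma \ref{apriori}(2) gives
$$u_j\leq\lambda+2\epsilon\ \text{ on }[t,t+\tau],\qquad u_j\geq\lambda-2\epsilon\ \text{ on }[t-\tau,t].$$

Lift the disks of $U$ and of its neighbors to the Poincar\'e disk, with $x$ at the origin, and apply the dilations $\zeta\mapsto e^{\lambda\pm3\epsilon}\zeta$. Since $\lambda$ is bounded, for small $\delta_0$ the images are again packings in the Poincar\'e disk. Their hyperbolic radii define metrics $u^\pm$ with zero curvature on $U$, and $u^\pm=\lambda\pm3\epsilon+O(\delta_0^2)$ on $U$ and its neighbors. We put $u^\pm=0$ elsewhere and take $\delta_0$ so small that the error is at most $\epsilon$.

We have $\sum_Ua_i\leq C\delta_0^2$. So, for small $\delta_0$, Lemma \ref{DeGiorgi} applies at level $0$ with $\alpha=\epsilon$, both to $u-u^+$ on $[t,t+\tau]$ and to $u^--u$ on $[t-\tau,t]$. It gives $u(t+\tau)\leq\lambda+5\epsilon$ and $u(t)\geq\lambda-5\epsilon$ on $U$. Take $\delta=8^{-p}\delta_0/2$.
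\end{proof}

For constant $\rho$, the next lemma is known, see \cite{DL,TY2}. We use a comparison of potentials of the same kind. For measurable $\rho$, the term $-e^{2\varphi}$ has to be removed first.

\begin{lemma}\label{unique}
Equation (\ref{limit}) has at most one solution with initial measure $\nu$.
\end{lemma}
\begin{proof}
We have $\int_{\{H>0\}}\Delta H\leq0$ for $H\in W^{2,2}(X)$. Hence $\int\rho(e^{2\varphi_1}-e^{2\varphi_2})_+$ is nonincreasing in time for a subsolution $\varphi_1$ and a supersolution $\varphi_2$ of (\ref{limit}). The same holds for
\begin{equation}\label{free}
\rho\,\partial_te^{2\Psi}=\Delta\Psi+1.
\end{equation}
Let $\varphi$ be a solution with initial measure $\nu$, and put $v=e^{2\varphi}$. We work on a bounded time interval. Comparison with subsolutions constant in space gives $v\geq t/C$. Also $\int v\leq C$. So $\varphi$ is integrable up to $t=0$.

For almost every $s>0$, we have $\varphi(s)\in W^{2,2}$. Then (\ref{free}) has a bounded solution $\Psi^s$ for $t\geq s$, with $\Psi^s(s)=\varphi(s)$ and $\partial_t\Psi^s,\Delta\Psi^s\in L^2$. To construct it, smooth $\rho$ and $\varphi(s)$. The maximum principle bounds the smooth solutions above and below, and multiplication by $\partial_t\Psi$ bounds them in $W^{1,2}$ in space and time. These bounds allow passage to the limit.

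As $\varphi$ is a subsolution of (\ref{free}), we have $\Psi^s\geq\varphi$, and $\Psi^s$ increases to a function $\Psi$ as $s\downarrow0$. Integrating the two equations gives
\begin{equation}\label{close}
\int_X\rho\,|e^{2\Psi(t)}-v(t)|=\int_0^t\!\!\int_Xv\leq Ct.
\end{equation}
It suffices to show that $\Psi$ depends only on $\nu$. Indeed, two solutions then satisfy $\int\rho|v_1-v_2|\leq Ct$ by (\ref{close}), and this integral is nonincreasing.

Let $G$ be the Green operator of $-\Delta$, normalized by a constant so that its kernel is nonnegative. Let $\langle\cdot\rangle$ denote the mean over $X$. Put
$$Q^s(t)=-G(\rho v(s))+\int_s^t\Psi^s,\qquad m(s)=\langle\rho v(s)\rangle-s=\langle\nu\rangle-\int_0^s\langle v\rangle.$$
Then $Q^s$ is continuous, and
\begin{equation}\label{potential}
\partial_tQ^s=\Psi^s,\qquad\rho e^{2\Psi^s}=\Delta Q^s+t+m(s).
\end{equation}
With $w=\int_0^s\varphi$ we have $\rho v(s)=\nu+\Delta w+s-\int_0^sv$. Hence $-G(\rho v(s))\geq-G\nu+w-\langle w\rangle-Cs$ almost everywhere. Using $\Psi^s\geq\varphi\geq\frac12\ln(t/C)$ and $\langle w\rangle\leq Cs$, we get
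\begin{equation}\label{above}
Q^s(t)\geq-G\nu-\epsilon(t),\qquad\epsilon(t)=Ct(1+|\ln t|).
\end{equation}
This holds everywhere, because $G\nu$ is the limit of its means over small balls.

Now take two solutions, marked by the indices $1$ and $2$. Fix a small $s'$, and put $\sigma=C_1s'$, with $C_1\geq1$ so large that $m_1(s)\leq m_2(s')+\sigma$ for all $s$. For $t\geq s$, put $Y(t)=Q_1^s(t)-Q_2^{s'}(t+\sigma)$. The kernel of $G$ is lower semicontinuous, so $\limsup Q_1^s(x',s)\leq-G\nu(x)$ as $s\to0$ and $x'\to x$. By (\ref{above}) and the compactness of $X$,
$$\limsup_{s\to0}\ \max_XY(s)\leq\epsilon(\sigma).$$
By (\ref{potential}), $\partial_tY\leq b\Delta Y$ with a measurable coefficient $b$ bounded between positive constants. Moreover $\partial_tY$ and $\Delta Y$ are bounded. By the maximum principle for strong solutions \cite[Chapter VII]{L}, $\max_XY(t)$ is nonincreasing. Letting $s\to0$ and then $s'\to0$, with convergence in $L^1(X)$, we obtain $\int_0^t\Psi_1\leq\int_0^t\Psi_2$. By symmetry, $\Psi_1=\Psi_2$.
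\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Compactness.} On $X\times[t_0,t_1]$, the functions $u^n$ are bounded by Theorem \ref{smoothing}. Their variation in space is bounded by (\ref{energy}). Their variation in time is bounded because $u^n-\frac12\ln t$ is nonincreasing. So a subsequence converges in $L^1_{loc}(X\times(0,\infty))$, and in $L^1(X)$ for almost every $t$, to a locally bounded function $\varphi$.

Let $\rho_n$ be equal to $\gamma_i$ on the disk of radius $r_i^*$ about $x_i$, and to zero outside the disks. These functions are bounded and converge to $\rho$ in the weak-$*$ topology of $L^\infty$. Hence, for continuous $H$ and $\psi$ and almost every $t$,
\begin{equation}\label{product}
\sum_ia_i^*H(u_i)\psi_i\to\int_X\rho H(\varphi)\psi\,dA_g.
\end{equation}

\emph{The equation.} At positive times $a_i=a_i^*e^{2u_i}(1+O(h^2))$, so $\mu_t\to\rho e^{2\varphi}dA_g$ for almost every $t$. For $i\in f$ we have $|f|=|f|^*e^{2u_i}(1+O(\osc_fu+h^2))$. By (\ref{energy}), $\sum|f|^*\osc_fu\leq Ch$. Thus $\eta_t(\psi)\to\int e^{2\varphi}\psi\,dA_g$.

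We now pass to the limit in Corollary \ref{weak}. The times in $[0,t_0]$ contribute at most $Ct_0(1+|\ln t_0|)+o(1)$, with $C$ independent of $t_0$. This follows from Lemma \ref{apriori}(4) and (5), since $\max a_i(t_0)\to0$ by Lemma \ref{noconc}. Letting $n\to\infty$ and then $t_0\to0$, we get
\begin{equation}\label{integrated}
\int_X\rho e^{2\varphi(t)}\psi\,dA_g=\nu(\psi)+\int_0^t\!\!\int_X\big(\varphi\Delta_g\psi+(1-e^{2\varphi})\psi\big)dA_g\,ds.
\end{equation}

The Ricci potential $\mathcal F(u)=\int_0^u\sum K_idu_i$ of \cite{CL} is convex, and $0\leq\mathcal F(u)\leq\sum K_iu_i$. Along the flow, $\dot{\mathcal F}=-\sum a_i'\dot u_i^2$. So $\int_{t_0}^{t_1}\sum a_i^*\dot u_i^2\,dt\leq C$. Integrating by parts in time against a test function and using (\ref{product}), we get $\rho\,\partial_t\varphi\in L^2_{loc}$. Then $\Delta_g\varphi\in L^2_{loc}$ by (\ref{integrated}), and $\varphi$ is a solution with initial measure $\nu$. By Lemma \ref{unique}, the whole sequence converges to $\varphi$.

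The function $W=e^{2\varphi}-1$ satisfies $\rho\,\partial_tW=\operatorname{div}(\frac12e^{-2\varphi}\nabla W)-W$. This is a linear equation in divergence form for the fixed measure $\rho\,dA_g$. It is locally uniformly parabolic with bounded measurable coefficients. Weak solutions of such equations are locally H\"older continuous, by the theorem of De Giorgi, Nash and Moser in its weighted form \cite{SC}. So $\varphi$ is continuous.

\emph{Uniform convergence.} Let $x_{i_n}\to x$ and $t_n\to t>0$. Take $\epsilon,\tau,\delta$ as in Lemma \ref{Harnack} for the interval $[t/2,2t]$, with $\epsilon$ small and $\delta\leq\epsilon$. By that lemma and Lemma \ref{apriori}(2), for large $n$,
$$u^n(x',s_+)-C\epsilon\leq u_{i_n}^n(t_n)\leq u^n(x',s_-)+C\epsilon$$
whenever $x'\in B(x,\delta)$, $s_-\in[t-3\tau,t-2\tau]$ and $s_+\in[t+2\tau,t+3\tau]$. Average over $x'$ and $s_\pm$, let $n\to\infty$, and then let $\epsilon\to0$. We get $u_{i_n}^n(t_n)\to\varphi(x,t)$. This proves uniform convergence on compact intervals of positive times. The decay in Theorem \ref{smoothing} extends it to $[t_0,\infty)$.

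\emph{The metrics.} Cut each face into its six right triangles, in both $r^*$ and $r(t)$. Place each right triangle in the Klein model with the right angle at the origin, and map corresponding triangles to each other linearly. These maps agree along common legs. They also agree along a common hypotenuse, since the two triangles there are mirror images. By uniform convergence and the formula for $q_f$, both legs are stretched by $e^{\varphi(x_f,t)}(1+o(1))$. As the legs are orthogonal, the polyhedral metric pulls back to a metric between $(1-o(1))e^{2\varphi}g$ and $(1+o(1))e^{2\varphi}g$.
\end{proof}

\begin{remark}\label{atoms}
If $\nu(\{x\})=m>0$, then (\ref{limit}) has no solution with initial measure $\nu$. Indeed, for $w=\int_0^t\varphi$, the measure $-\Delta w$ would have an atom of mass $m$ at $x$. The mean of $w$ on the circle of radius $\delta$ about $x$ would be $(\frac m{2\pi}+o(1))\ln\frac1\delta$ as $\delta\to0$. By Jensen's inequality, $e^{2w/t}$ would not be integrable for $t<m/(2\pi)$. This contradicts $e^{2w/t}\leq\frac1t\int_0^te^{2\varphi}$.
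\end{remark}

\section{Hamilton's Ricci flow and the choice of area element}\label{S7}
If $\rho$ is a constant $c$, then $\varphi$ is smooth for $t>0$ by parabolic regularity. The metrics $g(t)=e^{2\varphi(t)}g$ solve the normalized Ricci flow
\begin{equation}\label{Hamilton}
c\,\partial_tg(t)=-(K_{g(t)}+1)g(t).
\end{equation}
Equivalently, $e^{t/c}g(t)$ solves $\partial_sg=-2\operatorname{Ric}$ in the time $s=(e^{t/c}-1)/2$. It is the Ricci flow of \cite{GZ,TY1} starting from the measure $\nu/c$.

\begin{theorem}\label{areaelement}
\begin{enumerate}
\item[(1)] Let $T_n$ be a fine sequence with density $\rho$, and let $c>0$. The flows (\ref{flow}) with $u_i(0)=\varphi_0(x_i)$ converge to the solution of (\ref{Hamilton}) starting from $e^{2\varphi_0}g$ for every smooth $\varphi_0$ if and only if $\rho=c$ almost everywhere.
\item[(2)] Let $T_n$ be any fine sequence, and let $p_f$ be the fraction of the face $f$ covered by the disks of $r^*$. The weights
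$$\gamma_i=\sum_{f\ni i}\frac{\theta_i^f(r^*)}{2\pi p_f}$$
lie between $1$ and a universal constant, and they give $\rho\equiv1$. With these weights, the limit in Theorem \ref{main} is the flow (\ref{Hamilton}) with $c=1$ starting from $\nu$.
\item[(3)] Let $\gamma\equiv1$. There is a hyperbolic metric $g$ on $X$ such that every measurable function $\rho$ with $\pi/\sqrt{12}\leq\rho\leq1$ is the density of a fine sequence with limit $g$. In particular, the flow of Ge and Xu need not converge to (\ref{Hamilton}) for any $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $\nu=\rho e^{2\varphi_0}dA_g$. So the ``if'' part follows from Theorem \ref{main}. For the ``only if'' part, take $\varphi_0$ real analytic and not identically zero. The smooth solution of (\ref{Hamilton}) also solves (\ref{limit}). So $(\rho-c)\partial_t\varphi=0$ almost everywhere, and by continuity in $t$ this holds at $t=0$. The function $\partial_t\varphi(\cdot,0)$ is real analytic. It is not identically zero, since $g$ is the only hyperbolic metric in its conformal class. Hence $\rho=c$ almost everywhere.

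(2) By (\ref{sector}), $1/C\leq p_f\leq1$. With these weights, the measure $\sum a_i^*\delta_{x_i}$ is obtained by dividing the area of each face among its vertices, in proportion to the three sectors. So it converges to $dA_g$.

(3) Start from any triangulation and repeatedly divide every face into four. By Bowers and Stephenson \cite{BS}, this sequence is fine, and its limit $g$ is the hyperbolic metric conformal to the equilateral structure. For each fixed $p$, all but a bounded number of faces are surrounded by $p$ generations of the hexagonal pattern. By the hexagonal packing lemma of \cite{RS}, the ratios of the radii in such a face tend to $1$ as $p\to\infty$ and $h\to0$. So $p_f\to\pi/\sqrt{12}$ outside a set of faces whose area tends to zero.

Inserting a disk in an interstice corresponds to dividing a face into three. This changes neither $g_T$ nor the other disks. By repeating it finitely often we can cover any fraction less than $1$ of a given face, because the residual set of an Apollonian packing has area zero. Write $\rho=(1-\chi)\pi/\sqrt{12}+\chi$ with $0\leq\chi\leq1$. Since the mesh tends to zero, we can choose unions of faces whose indicator functions converge weakly to $\chi$. Fill each chosen face of the $n$-th triangulation to a fraction at least $1-\frac1n$. The resulting sequence is fine and has density $\rho$.
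\end{proof}

\end{document}
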